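\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kp}{\mathfrak p}
\newcommand{\kq}{\mathfrak q}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
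\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title[Hyperbolicity and big semisimple monodromy]{A short proof of the
hyperbolicity of varieties with big semisimple monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal complex quasi-projective variety whose fundamental group has
a big, Zariski dense representation into a semisimple group. Cadorel, Deng and
Yamanoi proved that every Galois conjugate of $X$ is pseudo Picard hyperbolic,
and that its subvarieties not contained in a proper closed subset are of log
general type. We give a shorter proof of the full statement.

The proof is simpler in three places. First, the truncated second main theorem
for semi-abelian varieties is replaced by an argument in one differential field,
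an ultraproduct of fields of meromorphic functions. Second, positivity descends
from the spectral cover by a wedge product, without the Campana--P\u{a}un
theorem. Third, representations are sorted by their traces and Higgs fields, so
that character varieties and variations of Hodge structure are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}

\subsection{Hyperbolicity and fundamental groups}
A variety is expected to be hyperbolic when its fundamental group has a
sufficiently large semisimple linear quotient. A representation $\varrho$ of
$\pi_1(X)$ is called \emph{big} if it has infinite image on
$\pi_1(W^{\rm norm})$ for each closed subvariety $W$ of positive dimension
through a very general point. Suppose that $X$ is projective and that $\varrho$
is big and Zariski dense in a semisimple group. After work of Mok \cite{Mok92}
and Zuo \cite{Zuo96}, Yamanoi \cite{Yam10} showed that no entire curve in $X$ is
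Zariski dense, and Campana, Claudon and Eyssidieux \cite{CCE15} showed that $X$
is of general type; see also \cite{Bru22}. The following much stronger result is
due to Cadorel, Deng and Yamanoi \cite[Theorem A]{CDY22}. Our purpose is to reach
it by a shorter route.

\begin{thmx}\label{A}
Let $X$ be a normal complex quasi-projective variety, and let
$\varrho:\pi_1(X)\to G(\bC)$ be a big, Zariski dense representation into a
semisimple algebraic group. For every $\sigma\in\Aut(\bC/\bQ)$, the conjugate
variety $X^\sigma$ has a Zariski closed subset $Z\subsetneq X^\sigma$ with two
properties.
\begin{enumerate}
\item[(i)] Every closed subvariety $W\not\subset Z$ is of log general type.
\item[(ii)] Every holomorphic map $f:\bD^*\to X^\sigma$ with
$f(\bD^*)\not\subset Z$ extends over the origin as a map to a projective
compactification.
\end{enumerate}
\end{thmx}

We call a variety \emph{pseudo-hyperbolic} if it has a proper closed subset $Z$
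satisfying (i) and (ii). A point is pseudo-hyperbolic. Property (ii) forces every
non-constant entire curve $f$ into $Z$, because $f(e^{1/z})$ has no limit at $0$.

The only proof of Theorem \ref{A} known to us is that of \cite{CDY22}, revised in
\cite{CDY25a,CDY25b}. Its longest part is a Nevanlinna theory for ramified covers
of $\bD^*$ in families of semi-abelian varieties, built on jet spaces, nested
inductions and a second main theorem with truncation level one. It also uses the
theorem of Campana and P\u{a}un \cite{CP19}, Fujino's addition theorem
\cite{Fuj17}, character varieties, a proof that rigid representations underlie
variations of Hodge structure, and the hyperbolicity theorems for such
variations. We use none of these. Apart from textbook material, our inputs are
the five theorems stated in \S\ref{sec:pre}. None of them concerns hyperbolicity,
and the earlier proof relies on the same material, directly or through the
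results it quotes.

\subsection{Results in Nevanlinna theory and non-abelian Hodge theory}
Theorem \ref{A} follows quickly from three statements. Let $X=\ol X\setminus D$,
where $\ol X$ is smooth and projective and $D$ has simple normal crossings. We
call $(\ol X,D)$ a \emph{log pair}.

\begin{dfn}\label{def:sp}
A \emph{spectral cover} is a finite surjective morphism $\pi:\ol\Sigma\to\ol X$
from a normal variety, together with finitely many non-zero sections $\eta_j$ of
$\pi^*\Omega_{\ol X}(\log D)$, such that $\pi$ is \'etale wherever no $\eta_j$
vanishes. We put $\Sigma=\pi^{-1}(X)$.
\end{dfn}

This condition was isolated in \cite[Theorem B]{CDY25a}. Our first statement does
not involve fundamental groups.

\begin{thmx}\label{B}
Let $s:X\to S$ be a dominant morphism to a pseudo-hyperbolic variety. Let
$Y\to\Sigma$ be a resolution of a spectral cover of $X$, with quasi-Albanese
morphism $a:Y\to A$. Assume that
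\begin{enumerate}
\item[(a)] the morphism $Y\to S\times A$ is generically finite;
\item[(b)] for every semi-abelian subvariety $B\subset A$, a very general fibre
of $Y\to S\times A/B$ is a point or has positive logarithmic Kodaira dimension.
\end{enumerate}
Then $X$ is pseudo-hyperbolic.
\end{thmx}

Condition (b) holds if $Y$ is of log general type. So the case where $S$ is a
point and $Y=X$ also reproves the pseudo-hyperbolicity of varieties of log
general type and maximal quasi-Albanese dimension \cite{CDY25a}.

The second statement produces spectral covers. A \emph{multivalued form} is a
polynomial $Q=T^n+q_1T^{n-1}+\dots+q_n$, with
$q_j\in H^0(\ol X,\Sym^j\Omega_{\ol X}(\log D))$, which is a product of linear
factors at every point of some non-empty Euclidean open set. A spectral cover
\emph{splits} $Q$ if $\pi^*Q=\prod_i(T-\zeta_i)$ for global sections $\zeta_i$ of
$\pi^*\Omega_{\ol X}(\log D)$. We regard a connected adjoint group $G$ as a split
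$\bQ$-subgroup of $\SL(\kg)$, so that $\Aut(\bC)$ acts on representations into
$G(\bC)$.

\begin{thmx}\label{C}
Let $G$ be connected, adjoint and simple, and let $\varrho:\pi_1(X)\to G(\bC)$ be
Zariski dense. At least one of the following holds.
\begin{enumerate}
\item[(N)] A direct sum of finitely many $\Aut(\bC)$-conjugates of $\varrho$ has
discrete image and nilpotent Higgs field.
\item[(S)] There is a multivalued form $Q$ such that, for any resolution $Y$ of a
spectral cover splitting $Q$, the representation $\varrho$ is trivial on the
general fibres of the quasi-Albanese morphism of $Y$.
\end{enumerate}
\end{thmx}

The third statement deals with case (N) and supplies the variety $S$. Its
curvature part is due to Cadorel and Deng \cite{CD21}; we include a proof.

\begin{thmx}\label{D}
Let $(\ol S,D_S)$ be a log pair, and let $\tau:\pi_1(S)\to\SL_N(\bC)$ be a big
semisimple representation with discrete torsion-free image and nilpotent Higgs
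field. If $\tau$ has non-trivial monodromy around every component of $D_S$, then
$S$ is pseudo-hyperbolic.
\end{thmx}

\subsection{Structure of the paper}
Sections \ref{sec:pre} and \ref{sec:fac} are preparatory. Section
\ref{sec:picard}, the core of the paper, proves property (ii) in Theorem \ref{B},
and \S\ref{sec:lgt} deduces property (i) from it. Theorems \ref{C} and \ref{D}
are proved in \S\ref{sec:rep} and \S\ref{sec:nil}, and Theorem \ref{A} in
\S\ref{sec:end}. Remarks \ref{rem:nev}, \ref{rem:wedge} and \ref{rem:end} say
which ideas come from earlier work.

\subsection*{Convention and notation}
Varieties are irreducible and quasi-projective, and complex unless another field
is named. Modifications and resolutions are proper. The logarithmic Kodaira
dimension $\bar\kappa$ of a singular variety is that of a resolution. A
\emph{(very) general fibre} of a morphism is a connected component of the fibre
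over a (very) general point of the image. \emph{Generically finite} means
generically finite onto the image.

\section{Preliminaries and notation}\label{sec:pre}

\subsection{Fundamental groups}\label{ss:pi}
A dominant morphism of normal varieties has an image of finite index on $\pi_1$.
Hence bigness, and Zariski density in a connected group, survive pull-back by
proper, surjective, generically finite morphisms. If $F$ is a general fibre of a
morphism from a smooth variety $Y$, then the image of $\pi_1(F)$ is a normal
subgroup of $\pi_1(Y)$ which does not depend on $F$. Indeed, a dense Zariski open
subset of $Y$ is a topological fibre bundle with fibre $F$, and its fundamental
group surjects onto $\pi_1(Y)$.

Pseudo-hyperbolicity descends along modifications and finite \'etale covers. For
(i) this is the invariance of $\bar\kappa$ \cite[Chapter 11]{Iit82}. For (ii), a
map $f:\bD^*\to X$ lifts to a modification unless it lies in the centre, and
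$f(z^d)$ lifts to a finite \'etale cover for a suitable $d$.

\begin{thm}[Koll\'ar {\cite[3.5 and 4.1]{Kol93}}]\label{kollar}
Let $\varrho$ be a representation of the fundamental group of a smooth variety
$X$. There is a dominant rational map $X\dashrightarrow S$, whose fibres over
general points are irreducible, which contracts a closed subvariety $W$ through a
very general point exactly when $\varrho$ has finite image on
$\pi_1(W^{\rm norm})$.
\end{thm}

\subsection{Quasi-Albanese morphisms}\label{ss:alb}
Let $a:Y\to A$ be the quasi-Albanese morphism of a smooth variety. A non-zero
logarithmic $1$-form $\eta$ on $Y$ is the pull-back of an invariant form
$\tilde\eta$ on $A$. Let $B_\eta$ be the largest semi-abelian subvariety on which
$\tilde\eta$ vanishes. The induced map $\beta_\eta:Y\to A/B_\eta$ is not
constant. It is constant on every subvariety $W$ on whose smooth locus $\eta$
restricts to zero, because $\tilde\eta$ then vanishes on the subgroup generated
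by $a(W)-a(W)$.

In the setting of Theorem \ref{B}, each $\eta_j$ induces a non-zero logarithmic
form on $Y$. We write $\beta_j$ for the corresponding map, and $\Xi_j\subset Y$
for the preimage of the zero set of $\eta_j$ in $\Sigma$. By the above,
$\beta_j(\Xi_j)$ is finite.

\begin{thm}[Kawamata {\cite[Theorem 28]{Kaw81}}]\label{kawamata}
The quasi-Albanese morphism of a smooth variety with $\bar\kappa=0$ is dominant,
and its fibres over general points are irreducible.
\end{thm}

\subsection{Harmonic bundles}
A harmonic bundle is a hermitian holomorphic bundle $E$ with a Higgs field
$\theta$ such that $\nabla+\theta+\theta^*$ is flat, where $\nabla$ is the Chern
connection. The endomorphisms $\theta(v)$ commute, $\nabla\theta=0$, and $E$ has
curvature $-[\theta,\theta^*]$. The curvature $\Theta$ of $\End(E)$ therefore
satisfies
\begin{equation}\label{eq:curv}
\langle\Theta(v,\bar v)e,e\rangle=|[\theta(v),e]|^2-|[\theta(v)^*,e]|^2 .
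\end{equation}

\begin{thm}[Simpson, Mochizuki {\cite{Sim90}, \cite[Chapters 8 and 25]{Moc07}}]
\label{mochizuki}
Let $(\ol X,D)$ be a log pair. Every semisimple representation
$\pi_1(X)\to\SL_N(\bC)$ is the monodromy of a tame pure imaginary harmonic bundle.
Its Higgs field $\theta$ is unique, has trace zero, and is compatible with direct
sums and algebraic pull-backs. The pair $(E,\theta)$ extends to a logarithmic
Higgs bundle on $(\ol X,D)$. For every local section $v$ of
$T_{\ol X}(-\log D)$, the function $|\theta(v)|$ is locally bounded on $\ol X$.
\end{thm}

\subsection{Harmonic maps to buildings}
The next theorem is due to Gromov and Schoen \cite{GS92} in the projective case,
and to Brotbek, Daskalopoulos, Deng and Mese in general; see \cite{BDDM} and
\cite[Theorems A and C]{DM24}.

\begin{thm}\label{building}
Let $(\ol X,D)$ be a log pair, $G$ a split semisimple group over a finite
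extension $K$ of $\bQ_p$, and $\varrho:\pi_1(X)\to G(K)$ a Zariski dense
representation. There is an equivariant, locally Lipschitz map $u$ from the
universal cover of $X$ to the Bruhat--Tits building of $G$. Outside a closed set
of measure zero, $u$ is locally a pluriharmonic map into an apartment, and the
product $\prod_\alpha(T-\partial(\alpha\circ u))$ over the roots $\alpha$ extends
to a multivalued form on $(\ol X,D)$.
\end{thm}

\subsection{Positive currents}

\begin{thm}[Boucksom {\cite[Theorems 1.2 and 4.7]{Bou02},
\cite[Theorem 3.17]{Bou04}}]\label{boucksom}
Let $\omega$ be a closed positive $(1,1)$-current on a projective manifold which
is smooth and positive definite on a non-empty open set. Then its class contains
a K\"ahler current that is smooth outside a proper algebraic subset. If the class
is $c_1(L)$, the line bundle $L$ is big.
\end{thm}

\section{A factorisation result, and varieties with
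\texorpdfstring{$\bar\kappa=0$}{log Kodaira dimension zero}}\label{sec:fac}

Both lemmas of this section have counterparts in \cite{CDY22}. We prove the forms
that we need.

\begin{lem}\label{descent}
Let $X$ be smooth, and let $\varrho$ be a representation of $\pi_1(X)$ with
torsion-free image. After replacing $X$ by a smooth modification, there are a log
pair $(\ol S,D_S)$, a dominant morphism $s:X\to S$ and a big representation
$\tau$ of $\pi_1(S)$ such that $s^*\tau=\varrho$. Moreover, $\tau$ has the same
image as $\varrho$ and non-trivial monodromy around every component of $D_S$.
\end{lem}

\begin{proof}
By flattening, the map of Theorem \ref{kollar} has an equidimensional model
$\bar s:\ol X_1\to\ol S$, where $\ol X_1$ is a normal modification of $\ol X$ and
$\ol S$ is smooth and projective. Let $X_1$ be the preimage of $X$. Over a dense
open subset $S^\circ$, the map $X_1\to\ol S$ is a topological fibre bundle. The
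image of $\varrho$ on a fibre is finite, hence trivial, so $\varrho$ descends to
a representation $\tau$ of $\pi_1(S^\circ)$. As flatness is stable under base
change, we may assume that $\ol S\setminus S^\circ$ is a simple normal crossing
divisor. Let $D_S$ be the union of its components around which $\tau$ is
non-trivial. Then $\tau$ extends to $S=\ol S\setminus D_S$.

Suppose that $X_1$ meets $\bar s^{-1}(\Delta)$ for a component $\Delta$ of $D_S$.
By equidimensionality, some prime divisor of $X_1$ dominates $\Delta$. A small
disc transverse to this divisor shows that $\tau$ kills a power of the meridian
of $\Delta$, which contradicts torsion-freeness. Thus $\bar s(X_1)\subset S$, and
we replace $X$ by a resolution of $X_1$.

Finally, let $W\subset S$ pass through a very general point and have finite
monodromy. A component of $s^{-1}(W)$ which dominates $W$ and passes through a
very general point has finite monodromy too. It is contracted by $s$, so $W$ is a
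point.
\end{proof}

\begin{lem}\label{kappa0}
Let $F$ be a smooth variety with $\bar\kappa(F)\le0$ and a generically finite
morphism to a semi-abelian variety. Then $\pi_1(F)$ is abelian. If $\dim F>0$,
almost every point of $F$ lies on a non-constant entire curve.
\end{lem}

\begin{proof}
Wedge products of invariant forms show that $\bar\kappa(F)=0$. By Theorem
\ref{kawamata}, the quasi-Albanese morphism $F\to A_F$ is birational. Let
$\Omega$ be the pull-back of an invariant volume form, and $F^\circ$ the
complement of its zeros. Then $F^\circ$ is an open subset of $A_F$.
Multiplication by $\Omega^n$ turns logarithmic $n$-canonical forms on $F^\circ$
into logarithmic $2n$-canonical forms on $F$, so $\bar\kappa(F^\circ)=0$. The
complement of a non-zero divisor in a semi-abelian variety has $\bar\kappa>0$
\cite[\S5.6]{NW14}. Hence $A_F\setminus F^\circ$ has codimension at least two,
and $\pi_1(F^\circ)=\pi_1(A_F)$ surjects onto $\pi_1(F)$. For a non-trivial
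one-parameter subgroup $H$, the set $(A_F\setminus F^\circ)+H$ has measure zero.
So almost every translate of $H$ lies in $F^\circ$.
\end{proof}

\section{A big Picard theorem for spectral covers}\label{sec:picard}

In this section we prove property (ii) in Theorem \ref{B}. We identify $\bD^*$
with $\bC_{>1}=\{|z|>1\}$. Let $I$ be the set of holomorphic maps
$f:\bC_{>1}\to X$ with an essential singularity at $\infty$. \emph{We assume that
no proper closed subset of $X$ contains all their images}, and derive a
contradiction.

The maps in $I$ will define one generic point of $Y$, with values in a
differential field that carries a height. Over the subfield $k$ of elements of
height zero, the locus of this point is a fibre as in (b). We then show that the
pluricanonical forms of this fibre are proportional over $k$.

\subsection{Heights on an ultraproduct}
The sets $\{f\in I: f(\bC_{>1})\not\subset Z\}$, for closed $Z\subsetneq X$, have
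the finite intersection property. Choose an ultrafilter $\mathcal U$ containing
them. From now on, statements about $f$ are meant for all $f$ in some member of
$\mathcal U$.

Let $C_f$ be the normalisation of a one-dimensional irreducible component of
$\bC_{>1}\times_X\Sigma$. It has a finite map $z:C_f\to\bC_{>1}$ of degree at
most $\deg\pi$, and $f\circ z$ lifts to $g_f:C_f\to Y$. The map $z$ is unramified
outside $\bigcup_jg_f^{-1}(\Xi_j)$. For a meromorphic function $w$ with polar
divisor $(w)_\infty$, and an effective divisor $E$ on $C_f$, put
\[
m(r,w)=\int_0^{2\pi}\sum_{z(y)=re^{it}}\log^+|w(y)|\,\frac{dt}{2\pi},\qquad
N(r,E)=\sum_{2<|z(y)|<r}E(y)\log\frac r{|z(y)|},
\]
and $T(r,w)=m(r,w)+N(r,(w)_\infty)$. Jensen's formula gives
$T(r,1/w)=T(r,w)+O(\log r)$. We write $\partial=d/dz$.

\begin{lem}[Logarithmic derivative]\label{ldl}
For $w\ne0$ and $\ep>0$ we have $m(r,\partial w/w)\le3\ep\,T(r,w)+O(\log r)$, for
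$r$ outside a set of finite measure.
\end{lem}

\begin{proof}
Put $\Psi=|\partial w/w|^2(|w|^\ep+|w|^{-\ep})^{-2}$. Outside a discrete set,
$\partial_z\partial_{\bar z}\log(1+|w|^{2\ep})=\ep^2\Psi$. So Jensen's formula
gives
\[
\int_2^r\frac{dt}t\int_{2<|z|<t}\Psi\;i\,dz\wedge d\bar z=O(T(r,w)+\log r).
\]
Two applications of Borel's growth lemma and the concavity of the logarithm yield
$m(r,\Psi)=O(\log^+T(r,w)+\log r)$ outside a set of finite measure. Finally,
\[
2m(r,\partial w/w)\le m(r,\Psi)+2\ep\big(m(r,w)+m(r,1/w)\big)+O(1).\qedhere
\]
\end{proof}

Let $\cM$ be the ultraproduct along $\mathcal U$ of the fields of meromorphic
functions on the $C_f$. It is a field with a derivation $\partial$. By the choice
of $\mathcal U$, the map $x\mapsto(x\circ g_f)_f$ embeds $\bC(Y)$ into $\cM$. We
denote by $g\in Y(\cM)$ the corresponding point, which lies over the generic
point of $Y$.

Choose generators $x_i$ of $\bC(Y)$ that include the affine coordinates of a
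projective embedding of $X$, and put $T_f(r)=\sum_iT(r,x_i\circ g_f)$. Some
coordinate of $f$ is not meromorphic at $\infty$, so $T_f(r)/\log r\to\infty$.
Fix an ultrafilter $\mathcal V$ on $(2,\infty)$ containing the complements of all
sets of finite measure. For $w=(w_f)\in\cM$, define the \emph{height}
\[
h(w)=\lim_{f\to\mathcal U}\ \lim_{r\to\mathcal V}\ \frac{T(r,w_f)}{T_f(r)}
\in[0,\infty].
\]
Define $m(w)$, and $N(E)$ for a family $E=(E_f)$ of effective divisors, in the
same way. The inner limit removes all terms $O(\log r)$, however their constants
depend on $f$.

We have $h(1/w)=h(w)$, and both $h$ and $m$ are subadditive on sums and products.
On a root of a monic polynomial, each is bounded by the sum of its values on the
coefficients. Hence
\[
k=\{w\in\cM: h(w)=0\}
\]
is a subfield which is algebraically closed in $\cM$ and contains $\ker\partial$.
Since $\sum_ih(x_i)=1$, the field $\bC(Y)$ is not contained in $k$, and every
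element of the compositum $k\cdot\bC(Y)$ has finite height. On the other hand
$\bC(S)\subset k$, because $s\circ f$ extends over $\infty$. Lemma \ref{ldl}
becomes
\begin{equation}\label{eq:ldl}
m(\partial w/w)=0\qquad\text{whenever } w\ne0 \text{ and } h(w)<\infty .
\end{equation}

A \emph{set of points} is a family $E=(E_f)$ of closed discrete subsets
$E_f\subset C_f$. It is \emph{negligible} if $N(E)=0$, and \emph{almost
everywhere} means outside a negligible set. The zeros and poles of an element of
$k^*$ are negligible. More generally, let $w\neq0$ be a polynomial of degree at
most $n$ in $y_1,\dots,y_e\in\cM$ with coefficients in $k$. If $w$ vanishes to
order at least $l$ almost everywhere on $E$, then
\begin{equation}\label{eq:liou}
l\,N(E)\le h(1/w)=h(w)\le n\sum_ih(y_i).
\end{equation}

\subsection{Estimate for the ramification}
For a logarithmic $1$-form $\omega$ on $Y$, put
$\xi_\omega=(g_f^*\omega/dz)_f\in\cM$. On a normal crossing compactification of
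$Y$, the form $\omega$ is locally a combination, with regular coefficients, of
forms $dw/w$ with $w\in\bC(Y)^*$. Compactness and \eqref{eq:ldl} give
$m(\xi_\omega)=0$.

\begin{lem}\label{ram}
The ramification points of the maps $z:C_f\to\bC_{>1}$ are negligible.
Consequently $\partial k\subset k$, and $\xi_\omega\in k$ for every logarithmic
$1$-form $\omega$ on $Y$.
\end{lem}

\begin{proof}
We show that $g^{-1}(\Xi_j)=(g_f^{-1}(\Xi_j))_f$ is negligible. The function
$\xi_{\eta_j}$ is obtained by pairing $\eta_j$ with the derivative of $f$. It
therefore has no poles and vanishes on $g^{-1}(\Xi_j)$. In particular it lies in
$k$, and we are done unless $\xi_{\eta_j}=0$.

Suppose that $\xi_{\eta_j}=0$. Let $W$ be the closure of $\beta_j(Y)$, of
dimension $d\ge1$, and let $t$ be one of the finitely many points of
$\beta_j(\Xi_j)$. Let $H$ be the local primitive of $\tilde\eta_j$ on
$A/B_{\eta_j}$ with $H(t)=0$. It does not vanish identically on any branch of
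$W$, so $\dim\cO^{\rm an}_{W,t}/(H,\mathfrak m_t^{\,l})=O(l^{d-1})$. The
polynomials of degree at most $n$ in affine coordinates of $W$ near $t$ span a
space of dimension at least $cn^d$, with $c>0$. Given an integer $\lambda$, for
large $n$ one of them is therefore a non-zero element $w$ of
$(H)+\mathfrak m_t^{\lambda n}$. Near each point of
$E=(\beta_j\circ g)^{-1}(t)$, the function $H\circ\beta_j\circ g_f$ is
identically zero, so $w$ vanishes there to order at least $\lambda n$. Now
\eqref{eq:liou} gives $N(E)=O(1/\lambda)$, whence $N(E)=0$.

For the last assertion, $\xi_\omega$ and $\partial w/w$ (with $w\in k^*$) have
$m=0$, and their poles form a negligible set and have order at most $\deg\pi$.
\end{proof}

\subsection{A differential form of the Bloch--Ochiai theorem}
Let $\ol A$ be a projective equivariant compactification of $A$, and put
$b=a(g)\in A(\cM)$. Let $P\subset A_k$ and $\ol P\subset\ol A_k$ be the Zariski
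closures of $b$ over $k$. Thus $k(P)=k(b)\subset\cM$. Since $k$ is algebraically
closed in $\cM$, the variety $P$ is geometrically irreducible.

\begin{lem}\label{kolchin}
There is a semi-abelian subvariety $B\subset A$ such that $P$ is a torsor under
$B_k$. The local rings of $\ol P$ are stable under $\partial$, and every
$\partial$-stable ideal in one of them is stable under the vector fields in
$\Lie B$.
\end{lem}

\begin{proof}
By Lemma \ref{ram}, the elements $\xi_\omega$ are the coordinates of a vector
$\xi\in\Lie A\otimes k$, which we view as a regular vector field on $\ol A_k$.
Let $\partial$ act on functions on $\ol A_\cM$ through their coefficients, and
put $\delta=\partial+\xi$. This derivation preserves the structure sheaf of
$\ol A_k$. If $t_b$ denotes translation by $b$, the chain rule says that
\[
\partial(w(b))=(\delta w)(b),\qquad \partial\circ t_b^*=t_b^*\circ\delta .
\]
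By the first identity, the ideal sheaf of $\ol P$ is $\delta$-stable, and
$\delta$ induces $\partial$ on the local rings of $\ol P$.

Let $W\subset\ol A_k$ be any closed subscheme with $\delta$-stable ideal sheaf.
By the second identity, the ideal sheaf of $W_\cM-b$ is $\partial$-stable. Now if
$M$ is a complex vector space, a $\partial$-stable subspace of $M\otimes\cM$ is
spanned by vectors killed by $\partial$. Indeed, it is spanned by its vectors of
minimal support in a basis of $M$; if such a vector has a coordinate equal to
$1$, its derivative has smaller support and so vanishes. Applying this on affine
charts, we see that $W_\cM-b$ is defined over $\ker\partial$. In particular it
comes from a subscheme $W_0\subset\ol A_k$.

The transporter $\{x\in A_k: W_0+x=W\}$ is closed and contains $b$, so it
contains $P$. Hence $W_{\bar k}$ is invariant under $P(\bar k)-P(\bar k)$. For
$W=\ol P$, this shows that $P_{\bar k}$ is a coset of a connected algebraic
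subgroup of $A_{\bar k}$. That subgroup is the closure of its torsion points, so
it equals $B_{\bar k}$ for some $B\subset A$. For the assertion on ideals, take
for $W$ the schematic closure of the subscheme defined by the ideal.
\end{proof}

\subsection{The contradiction}
The image of $g$ in $S\times A/B$ is a $k$-point, by Lemma \ref{kolchin} and the
inclusion $\bC(S)\subset k$. Let $V\subset Y_k$ be the component through $g$ of
the fibre over this point. That fibre is a base change of the generic fibre of
$Y\to S\times A/B$, so $V$ is smooth. By (a), the map $V\to P$ is quasi-finite at
$g$, and it sends $g$ to the generic point of $P$. Hence $g$ is the generic point
of $V$, the map $V\to P$ is dominant and generically finite, and
\[
k(V)=k\cdot\bC(Y)\ne k .
\]
So $V$ is geometrically irreducible of dimension $d>0$. It has the same
logarithmic plurigenera as a very general fibre, and (b) gives $\bar\kappa(V)>0$.

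Let $X_1,\dots,X_d$ be a basis of $\Lie B$, and $\Omega$ the dual volume form on
$P$. Since $\bar\kappa(V)>0$, there are $\varphi\in k(V)\setminus k$ and $e\ge1$
such that $\varphi\,\Omega^e$ is a logarithmic pluricanonical form on $V$. We
shall prove that $h(\varphi)=0$, which is absurd.

\step{Step 1. The height of $\varphi$ is controlled by its set of poles.}
Let $\cR$ be the set of $w\in k(V)$ such that $m(w)=0$ and
$N(\max\{(w)_\infty-n,0\})=0$ for some integer $n$; the maximum is taken point by
point. This is a subring of $k(V)$. It is integrally closed in $k(V)$, because
the pole order of a root of a monic polynomial is at most the largest pole order
of the coefficients. It contains $k$. By \eqref{eq:ldl} it contains
$\partial w/w$ for all $w\in k(P)^*$, as these functions have poles of order at
most $\deg\pi$.

We claim that $\varphi\in\cR$. It suffices to show that $v(\varphi)\ge0$ for each
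valuation $v$ of $k(V)$ whose ring contains $\cR$. Such a $v$ is trivial on $k$
and satisfies $v(\partial w)\ge v(w)$ on $k(P)$. Let $x\in\ol P$ be its centre.
For $w\in\cO_{\ol P,x}$, Lemma \ref{kolchin} gives
\[
X_iw\in(w,\partial w,\partial^2w,\dots),
\]
so $v(X_iw)\ge v(w)$. Taking quotients, we get $v(X_iw/w)\ge0$ for all
$w\in k(P)^*$.

Let $P^\circ\subset P$ be a dense open set over which $V$ is finite \'etale, and
let $c_1,c_2,\dots$ be the coefficients of the characteristic polynomial of
$\varphi$ over $k(P)$. A finite cover is log \'etale at the generic points of
boundary divisors, so $c_j\Omega^{ej}$ is a logarithmic pluricanonical form on
$P^\circ$. At the centre of $v$ on a normal crossing compactification of
$P^\circ$, we can therefore write
\[
c_j\Omega^{ej}=\gamma\,\Big(\frac{dw_1}{w_1}\wedge\dots\wedge
\frac{dw_d}{w_d}\Big)^{ej}
\]
with $\gamma$ regular and $w_l\in k(P)^*$. Then
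$c_j=\gamma\det(X_iw_l/w_l)^{ej}$ satisfies $v(c_j)\ge0$. Hence $v(\varphi)\ge0$,
and the claim follows.

It remains to show that the set of poles of $\varphi$ is negligible, since
$\varphi\in\cR$ then gives $h(\varphi)=0$. Suppose that it is not.

\step{Step 2. The poles lie over a subvariety of codimension two.}
There are affine open sets $Y'\subset Y$ and $A'\subset A$ with
$a(Y')\subset A'$, and a non-negligible set $E$ of poles of $\varphi$ which $g$
maps into $Y'$. Let $R\subset R'\subset\cM$ be the coordinate rings of
$P\cap A'_k$ and $V\cap Y'_k$. The ring $R'$ is generated by $k$ and $\cO(Y')$,
so each of its elements is holomorphic almost everywhere on $E$.

Let $\kq\subsetneq R'$ be the ideal of elements vanishing almost everywhere on
$E$. Since $R'$ is noetherian, we may choose $E$ so that $\kq$ is maximal among
the ideals obtained in this way. An element outside $\kq$ is then non-zero almost
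everywhere on $E$; otherwise we could shrink $E$ to its zeros. Thus $\kq$ is
prime, the elements of $R'_\kq$ are holomorphic almost everywhere on $E$, and
those vanishing almost everywhere on $E$ form the maximal ideal. In particular
$\varphi\notin R'_\kq$. Since $\varphi\,\Omega^e$ is regular on $V$, the map
$V\to P$ is not \'etale at $\kq$.

Put $\kp=\kq\cap R$. We have $\kq\neq0$, hence $\kp\ne0$. Suppose that $\kp$ has
codimension one, and let $t$ be a uniformiser of $R_\kp$. Then $\kq$ is a
ramified prime of codimension one, so $t\in\kq^2R'_\kq$, and $t$ vanishes to
order at least two almost everywhere on $E$. By Lemma \ref{ram}, $z$ is a local
coordinate almost everywhere, so $\partial t$ vanishes almost everywhere on $E$.
The ideal $tR_\kp$ is therefore $\partial$-stable. By Lemma \ref{kolchin} it is
stable under $\Lie B$, which is impossible because $\Lie B$ spans the tangent
bundle of $P$. So $\kp$ has codimension at least two.

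\step{Step 3. An auxiliary function.}
Let $R_n$ be the space of polynomials of degree at most $n$ in fixed generators
of the $k$-algebra $R$. Then $\dim_kR_n\ge cn^d$ with $c>0$, the image of $R_n$
in $R/\kp$ has dimension $O(n^{d-2})$, and $\partial R_n\subset R_{n+c'}$ for a
constant $c'$. Put
\[
M_l=\{w\in R_n:\ w,\partial w,\dots,\partial^{l-1}w\in\kp\}.
\]
By the Leibniz rule, $M_l$ is a $k$-subspace, and
$w\mapsto\partial^lw\bmod\kp$ is $k$-linear on $M_l$ with kernel $M_{l+1}$. For a
fixed integer $\lambda$, the codimension of $M_{\lambda n}$ in $R_n$ is therefore
$O(n^{d-1})$. So for large $n$ there is a non-zero $w\in M_{\lambda n}$. It
vanishes to order at least $\lambda n$ almost everywhere on $E$, and
\eqref{eq:liou} gives $N(E)=O(1/\lambda)$. Thus $E$ is negligible, contrary to
its choice. This proves property (ii) in Theorem \ref{B}. \qed

\begin{rem}\label{rem:nev}
Lemma \ref{ram} is Yamanoi's argument \cite{Yam10}, as adapted in \cite{CDY22},
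and the proof of Lemma \ref{ldl} is a variant of the one in \cite{CDY22}. The
idea of Steps 2 and 3, that tangency to the branch divisor is a condition of
codimension two which can be counted with an auxiliary section, comes from
\cite{NWY08,NWY13,Yam15}; for tori with small coefficients see \cite{GSW21}.
Lemma \ref{kolchin} belongs to Kolchin's theory of strongly normal extensions
\cite{Klc73}, and differential algebra was applied to function field analogues by
Buium \cite{Bui94}. Ultrafilter limits of the Nevanlinna characteristic, and
ultraproducts of fields with heights, come from the theory of globally valued
fields \cite{BH22,BDHS24}.

What we add is their combination, and the valuative argument of Step 1. The
ultraproduct makes the exceptional set uniform without any induction on
semi-abelian subvarieties. Step 1 treats high multiplicities and the boundary of
$A$ together, on an arbitrary equivariant compactification.
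\end{rem}

\section{Descending positivity from the spectral cover}\label{sec:lgt}

We now prove property (i) in Theorem \ref{B}. By \S\ref{sec:picard}, there is a
closed subset $Z\subsetneq X$ satisfying (ii). Enlarge it so that it contains the
preimage of the exceptional set of $S$, and the images of the following proper
closed subsets of $Y$: the locus where $Y\to X$ is not \'etale, the locus where
$Y\to S\times A$ is not quasi-finite, and the sets $\beta_j^{-1}(\beta_j(\Xi_j))$.

Let $W$ be a resolution of a closed subvariety of $X$ not contained in $Z$, and
let $S_1$ be a resolution of the closure of $s(W)$. Then $S_1$ is of log general
type. We choose $W$ and log pairs $(\ol W,D_W)$ and $(\ol S_1,D_1)$ so that there
are morphisms of log pairs $\ol W\to\ol X$ and $s:\ol W\to\ol S_1$. Let
$p:\ol{W'}\to\ol W$ be the normalisation of a dominant component of
$\ol W\times_{\ol X}\ol\Sigma$. Let $W''$ be a resolution of $W'=p^{-1}(W)$ which
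maps to $Y$; then $W''\to S_1\times A$ is generically finite. Put
\[
\cE=p^*\Omega_{\ol W}(\log D_W),\qquad L=\det\cE=p^*(K_{\ol W}+D_W).
\]

\begin{lem}\label{wedge}
The line bundle $L-p^*s^*(K_{\ol S_1}+D_1)$ has a non-zero section. If $S_1$ is a
point, the section can be chosen to vanish on any given prime divisor
$R\subset W'$ along which $p$ ramifies.
\end{lem}

\begin{proof}
The $\eta_j$ induce sections $\psi_j$ of $\cE$. Let $\cF$ be the space of
rational $1$-forms on $W'$ spanned, over the function field, by the $\psi_j$ and
the forms coming from $S_1$.

Let $R\subset W'$ be a prime divisor along which $p$ ramifies. Its image lies in
the zero set of some $\eta_j$, so $\psi_j$ vanishes on $R$ as a section of $\cE$.
This $\psi_j$ is not identically zero. Otherwise $\beta_j$ would be constant on
$W''$ with value in $\beta_j(\Xi_j)$, contrary to the choice of $Z$. The form
$\psi_j$ is closed, so near a general point of $R$ it equals $d(t^n)$ for a local
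analytic equation $t$ of $R$. At such a point $p|_R$ is an immersion. We conclude
that, near this point,
\begin{equation}\label{eq:dt}
\Omega_{W'}=\cE+\cO\,dt,\qquad\text{and $dt$ is a meromorphic multiple of
$\psi_j\in\cF$}.
\end{equation}

Choose $\psi_{j_1},\dots,\psi_{j_r}$ forming a basis of $\cF$ modulo the span of
the forms from $S_1$. Choose pull-backs $\omega_1,\dots,\omega_l$ of invariant
forms on $A$ which form a basis of the rational $1$-forms modulo $\cF$. For a
local generator $\nu$ of $K_{\ol S_1}+D_1$, consider the non-zero rational
section
\[
p^*s^*\nu\wedge\psi_{j_1}\wedge\dots\wedge\psi_{j_r}\wedge
\omega_1\wedge\dots\wedge\omega_l
\]
of $L$. Along a prime divisor of $\ol{W'}$ which is unramified or lies over
$D_W$, the sheaf $\cE$ is the logarithmic cotangent sheaf, so all the $\omega_i$
lie in $\cE$. Along a divisor $R$ as above, \eqref{eq:dt} lets us move each
$\omega_i$ into $\cE$ by subtracting a multiple of $dt$, without changing the
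product. So the product is regular in codimension one, and it gives the required
section because $\ol{W'}$ is normal. If $S_1$ is a point and $R$ is given, we
take for $\psi_{j_1}$ a non-zero $\psi_j$ that vanishes on $R$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Taking the norm of the section in Lemma \ref{wedge}, we see that
$K_{\ol W}+D_W-s^*(K_{\ol S_1}+D_1)$ is $\bQ$-effective. As $K_{\ol S_1}+D_1$ is
big, we have $\bar\kappa(W)\ge0$, and $s$ contracts the very general fibres of
the logarithmic Iitaka fibration of $W$. These fibres have $\bar\kappa=0$ and do
not map into $Z$. We must show that they are points. Replacing $W$ by one of
them, we may assume that $\bar\kappa(W)=0$ and that $S_1$ is a point.

Now $L$ has Iitaka dimension zero. The log canonical divisor of $\ol{W'}$ is the
sum of $L$ and a combination of the ramification divisors that meet $W'$. By
Lemma \ref{wedge}, it is bounded above by a multiple of $L$ up to linear
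equivalence. Hence $\bar\kappa(W'')\le0$. Also $W''\to A$ is generically finite.
If $\dim W>0$, Lemma \ref{kappa0} yields a non-constant entire curve in $X$ which
is not contained in $Z$. This contradicts (ii).
\end{proof}

\begin{rem}\label{rem:wedge}
Wedge products of spectral forms were used by Zuo \cite{Zuo96}. His argument
needs these forms to span the generic cotangent space, and it is pointed out in
\cite{CDY22} that this has not been established. By \eqref{eq:dt}, the missing
directions can be filled in with Albanese forms. The sets
$\beta_j^{-1}(\beta_j(\Xi_j))$, and the idea of deducing (i) from (ii) through
the Iitaka fibration, are taken from \cite{CDY22}.
\end{rem}

\section{Spectral covers attached to a representation}\label{sec:rep}

\begin{lem}\label{split}
Every multivalued form $Q$ is split by a spectral cover.
\end{lem}

\begin{proof}
Being a product of linear forms is a Zariski closed condition on a homogeneous
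polynomial. So $Q=\prod_i(T-\zeta_i)$, where the $\zeta_i$ are $1$-forms with
coefficients in an algebraic closure of $\bC(X)$. These coefficients generate a
finite Galois extension. Let $\pi:\ol\Sigma\to\ol X$ be the normalisation in it.
The value of $\zeta_i$ on a local logarithmic vector field is a root of a monic
polynomial with regular coefficients, so $\zeta_i$ is a regular section of
$\pi^*\Omega_{\ol X}(\log D)$.

If $\pi$ is not \'etale at $y$, some element $\gamma\ne1$ of the Galois group
fixes $y$. It moves some $\zeta_i$, and $\gamma^*\zeta_i-\zeta_i$ vanishes at
$y$. So we can take for the $\eta_j$ the non-zero differences of the $\zeta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In the first two cases below we define $Q$ and prove (S). Given $Y$, let $F$ be a
general fibre of $a:Y\to A$, and let $\Gamma_F\subset\Gamma$ be the images of
$\pi_1(F)$ and $\pi_1(Y)$. The roots $\zeta_i$ of $Q$ are logarithmic forms on
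$Y$, so they are pull-backs of invariant forms $\tilde\zeta_i$ and restrict to
zero on $F$. The group $\Gamma$ is Zariski dense and $\Gamma_F$ is normal in it.
We suppose that $\Gamma_F\neq1$ and seek a contradiction. Under this assumption
$\Gamma_F$ is Zariski dense, so it acts absolutely irreducibly on $\kg$. By
Burnside's theorem it spans $\End(\kg)$.

\step{Case 1. Some $\tr\varrho(\gamma)$ is not an algebraic integer.}
The matrix entries of $\varrho$ generate a finitely generated field. For a
suitable prime $p$, send this trace to an element of $\ol\bQ_p$ of absolute value
greater than one, and extend to an embedding of the whole field. Its image lies
in a finite extension $K$ of $\bQ_p$. We may thus regard $\varrho$ as an
unbounded, Zariski dense representation into $G(K)$. Let $u$ and $Q$ be given by
Theorem \ref{building}.

By Fubini's theorem, we can choose $F$ meeting the exceptional set of $u$ in a
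set of measure zero in $F$. Outside this set $u|_F$ is locally constant, since
the $\zeta_i$ restrict to zero. As $u$ is locally Lipschitz, it is constant on
the universal cover of $F$. So $\Gamma_F$ fixes a point of the building and is
bounded. Its $\cO_K$-span is then a lattice in $\End(\kg_K)$, stable under
conjugation by $\Gamma$. It follows that $\Gamma\subset\SL(\kg_K)$ is bounded.
This is absurd, since $\Gamma$ has finite index in the image of $\varrho$.

\step{Case 2. Some conjugate of $\varrho$ has a Higgs field $\theta$ that is not
nilpotent.}
We may replace $\varrho$ by this conjugate. Put $Q=\det(T-\theta)$. It is a
multivalued form by Theorem \ref{mochizuki}, because commuting matrices can be
triangularised simultaneously. The $\zeta_i$ have sum zero and are not all zero,
so they are not all equal.

Extend $a$ to a log pair $(\ol Y,D_Y)$, and let $F$ lie over a general point $t$
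of $a(Y)$. Choose a vector $v$ tangent to $a(Y)$ at $t$ such that the numbers
$\tilde\zeta_i(v)$ are not all equal. By generic smoothness, $v$ lifts locally
along the closure of $F$ to a section $\tilde v$ of $T_{\ol Y}(-\log D_Y)$. The
endomorphism $\theta(\tilde v)$ of $E|_F$ has the constant eigenvalues
$\tilde\zeta_i(v)$. Let $\Pi$ be the spectral projector onto the generalised
eigenspace of $\tilde\zeta_1(v)$. It is a fixed polynomial in $\theta(\tilde v)$,
and $\Pi\ne0,1$. A change of lift adds to $\theta(\tilde v)$ a nilpotent
endomorphism that commutes with it, and so does not change $\Pi$.

Thus $\Pi$ is a holomorphic section of $\End(E)|_F$ commuting with $\theta$. It
is bounded by Theorem \ref{mochizuki}. For $w$ tangent to $F$, formula
\eqref{eq:curv} gives
\[
\partial\bar\partial|\Pi|^2(w,\bar w)=|\nabla_w\Pi|^2+|[\theta(w)^*,\Pi]|^2 .
\]
A bounded plurisubharmonic function on a quasi-projective variety is constant, so
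both terms vanish. Hence $\Pi$ is flat, which contradicts the irreducibility of
$\Gamma_F$.

\step{Case 3. All traces are algebraic integers, and all conjugates have
nilpotent Higgs field.}
The traces lie in a finitely generated field, hence in the ring of integers
$\cO_L$ of a number field $L$. By Burnside's theorem, the image of $\varrho$
contains a basis $(\gamma_i)$ of $\End(\kg)$. An element $\gamma$ of the image is
determined by the numbers $\tr(\gamma\gamma_i)\in\cO_L$. Extend each embedding
$L\to\bC$ to an automorphism of $\bC$. The sum of the corresponding conjugates of
$\varrho$ has discrete image, because $\cO_L$ is discrete in $L\otimes_\bQ\bC$.
So (N) holds.
\end{proof}

\section{Nilpotent harmonic bundles}\label{sec:nil}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\omega=i\tr(\theta\wedge\theta^*)$. This is a closed semipositive form on
$S$, with associated pseudo-metric $|\theta(v)|^2$.

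\step{Step 1. Curvature.}
A non-zero nilpotent matrix is not normal. By compactness,
$|[\theta(v)^*,\theta(v)]|^2\ge c|\theta(v)|^4$ for a constant $c>0$. Apply
\eqref{eq:curv} with $e=\theta(w)$, and recall that curvature decreases in
subbundles. We find that the pull-back of $\omega$ to any complex manifold has,
where it is non-degenerate, non-positive bisectional curvature and holomorphic
sectional curvature at most $-c$. In particular its Ricci curvature is negative
there.

By the Ahlfors--Schwarz lemma, the pull-back of $\omega$ to a disc or a punctured
disc is bounded by a fixed multiple of the Poincar\'e metric. Hence
$\omega\le C\omega_P$ for the Poincar\'e-type metric
\[
\omega_P=\omega_0-dd^c\lambda,\qquad\lambda=\sum_i\log\log|e_i|^{-2}.
\]
Here $\omega_0$ is a large K\"ahler form on $\ol S$, and the $e_i$ are sections
of small norm defining the components of $D_S$.

\step{Step 2. The form $\omega$ is generically non-degenerate.}
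The harmonic metric is a smooth map $u$ from $S$ to the Riemannian manifold
$\tau(\pi_1(S))\backslash\SL_N(\bC)/\mathrm{SU}(N)$, with differential
proportional to $\theta+\theta^*$. A point near $D_S$ lies on a meridian which is
short for $\omega_P$. The image of this meridian is short and not contractible.
Since the injectivity radius is bounded below on compact sets, $u$ is proper.

A nilpotent anti-hermitian matrix is zero, so $\ker du=\ker\theta$. Let $r$ be
the generic rank of $\theta:T_S\to\End(E)$, and $Z$ the locus where the rank is
smaller. This locus is algebraic by Theorem \ref{mochizuki}. By the Sard--Federer
theorem \cite[3.4.3]{Fed69}, the $2r$-dimensional Hausdorff measure of $u(Z)$ is
zero. So the fibre of $u$ through almost every point avoids $Z$. Such a fibre is
a compact complex submanifold of codimension $r$. It is algebraic by Chow's
theorem, and $\tau$ is trivial on its components. As $\tau$ is big, $r=\dim S$.

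\step{Step 3. Property (i).}
Let $(\ol W,D_W)$ be a log pair resolving a closed subvariety not contained in
$Z$. In logarithmic frames, the function $\log\det(\omega|_W)$ is locally bounded
above on $\ol W$, by the Poincar\'e bound. It is strictly plurisubharmonic on a
dense Zariski open set. It therefore defines a singular metric on
$K_{\ol W}+D_W$ with positive curvature current, and this line bundle is big by
Theorem \ref{boucksom}.

\step{Step 4. Property (ii).}
The form $\omega$ has finite mass. By the Skoda--El Mir theorem, its extension by
zero is a closed positive current on $\ol S$. Theorem \ref{boucksom} gives
$\ep>0$ and an integrable function $\psi$, smooth outside a proper algebraic
subset $Z'$, with $\omega+dd^c\psi\ge2\ep\omega_0$. Since $\omega\le C\omega_P$,
we have $dd^c(\psi-C\lambda)\ge-C\omega_0$ on $\ol S$, so
$\psi\le C\lambda+O(1)$. For small $\delta>0$, the function
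$\psi'=\psi+\delta\sum_i\log|e_i|^2$ is therefore bounded above, and
$\omega+dd^c\psi'\ge\ep\omega_0$.

Let $f:\bD^*\to S$ have image not contained in $Z'$. By Step 1,
$f^*\omega\le-C'dd^c\log\log|z|^{-2}$. So the function
$\chi=\psi'\circ f-C'\log\log|z|^{-2}$ satisfies $dd^c\chi\ge\ep f^*\omega_0$.
It is bounded above near $0$, and thus extends as a subharmonic function. Hence
$f$ has finite area near $0$. Its coordinates then have characteristic
$O(\log r)$, so they are meromorphic at $0$, and $f$ extends.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:end}

\step{Step 1. First reductions.}
Resolutions and finite \'etale covers commute with conjugation by $\sigma$. By
\S\ref{ss:pi}, we may therefore assume that $X$ is smooth and $G$ is connected.
Dividing $G$ by its finite centre preserves bigness. So we may assume that
$G=\prod_iG_i$, with each $G_i$ adjoint and simple.

\step{Step 2. We may assume that $\sigma$ is the identity.}
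By Cassels' embedding theorem \cite{Cas76}, the finitely generated ring of matrix
entries of $\varrho$ embeds into some $\bZ_p$. Then $\varrho$ extends to a
continuous homomorphism from the profinite completion of $\pi_1(X)$ to
$G(\bQ_p)$. This completion is the \'etale fundamental group, so it is also the
completion of $\pi_1(X^\sigma)$. Restrict the homomorphism to $\pi_1(X^\sigma)$.
For every normal variety $W$ mapping to $X$, the images of $\pi_1(W)$ and
$\pi_1(W^\sigma)$ have the same $p$-adic closure up to conjugacy. After embedding
$\bQ_p$ into $\bC$, we thus get a big, Zariski dense representation of
$\pi_1(X^\sigma)$ into $G(\bC)$.

\step{Step 3. Construction of $S$ and $Y$.}
By Selberg's lemma, after a finite \'etale cover each component
$\varrho_i:\pi_1(X)\to G_i(\bC)$ has torsion-free image. For each $\varrho_i$
satisfying (N), take a sum of conjugates as in Theorem \ref{C}, and let
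$\varrho_0$ be the direct sum of all these. It is semisimple, with discrete
torsion-free image and nilpotent Higgs field. After a modification of $X$, Lemma
\ref{descent} gives $s:X\to S$ and $\tau$ with $s^*\tau=\varrho_0$. As $s$ is
dominant, the Higgs field of $\tau$ is nilpotent. By Theorem \ref{D}, $S$ is
pseudo-hyperbolic. (If no $\varrho_i$ satisfies (N), then $S$ is a point.)

Condition (N) is not affected by the modification, so each remaining $\varrho_i$
satisfies (S) on the new $X$, with a multivalued form $Q_i$. By Lemma
\ref{split}, some spectral cover splits $\prod_iQ_i$, and hence each $Q_i$. Let
$Y$ be a resolution of it, with quasi-Albanese morphism $Y\to A$. The pull-back
of $\varrho$ to $Y$ is big and Zariski dense.

\step{Step 4. The hypotheses of Theorem \ref{B}.}
Let $F$ be a very general fibre of $Y\to S\times A$. The components satisfying
(N) are trivial on $F$ because $F$ maps to a point of $S$. The others are trivial
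on $F$ by (S). Since $\varrho$ is big, $F$ is a point. This is (a).

Now let $F$ be a very general fibre of $Y\to S\times A/B$ with
$\bar\kappa(F)\le0$. By (a), the map $F\to A$ is generically finite, so
$\pi_1(F)$ is abelian by Lemma \ref{kappa0}. The Zariski closure of its image is
an abelian normal subgroup of the adjoint semisimple group $G$, and is therefore
trivial. Again $F$ is a point. This is (b).

By Theorem \ref{B}, $X$ is pseudo-hyperbolic. \qed

\begin{rem}\label{rem:end}
The general plan, which passes from a harmonic map to a spectral cover and its
Albanese morphism, is that of \cite{Zuo96,Kat97,Eys04,Yam10,CDY22}. Steps 2 and 4
above follow \cite{CDY22}. In the proof of Theorem \ref{C}, the choice of an
unbounded place is the device of Tits \cite{Tit72}, the trace argument goes back
to Bass \cite{Bas80}, and the flatness of bounded endomorphisms commuting with
$\theta$ is a standard Bochner argument. In \S\ref{sec:nil}, Steps 1, 3 and 4
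follow the methods of \cite{BC20,CD21}, and the properness argument in Step 2 is
that of Griffiths \cite{Gri70} for period maps. The reason we never ask whether
$\varrho$ is rigid is Case 2 of Theorem \ref{C}: there an archimedean Higgs field
supplies the spectral cover, with no need to deform the representation.
\end{rem}

\end{document}
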